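\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the nonexistence of $k$-reptile simplices in $\R^4$\\ and in odd prime dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplex is a \emph{$k$-reptile} if it can be cut into $k$ congruent pieces, each similar to the whole. Kyn\v{c}l and Pat\'akov\'a proved, by a long and partly computer-assisted case analysis, that in $\R^4$ this is possible only when $k$ is a square. We give a short proof of their theorem that needs no enumeration of cases and no computation. The argument works in every dimension $d\ge 3$ and shows that $k$ must be a $p$th power for some prime $p$ dividing $d$. In particular, it reproves the theorem of Matou\v{s}ek and Safernov\'a on tetrahedra and extends it to all odd prime dimensions.
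\end{abstract}

\section{Introduction}

Let $S$ be a $d$-dimensional simplex in $\R^d$. By a \emph{tiling} of $S$ we mean a finite family of $d$-dimensional simplices, the \emph{tiles}, whose union is $S$ and whose interiors are pairwise disjoint. The simplex $S$ is a \emph{$k$-reptile} if it has a tiling by $k$ mutually congruent tiles similar to $S$. Mirror images are allowed, and the tiles need not meet face-to-face. We are interested in the values of $k$ that can occur in a given dimension.

\paragraph{$k$-reptile simplices.}
In the plane, the answer is due to Snover, Waiveris and Williams~\cite{SWW}: $k$ has to be a square, three times a square, or a sum of two squares. In every dimension, the Hill simplices are $m^d$-reptiles for all positive integers $m$; see~\cite{KP} for these and further constructions. Matou\v{s}ek~\cite{M} ruled out $k=2$ for $d\ge3$. Matou\v{s}ek and Safernov\'a~\cite{MS} showed that $k$ is a cube when $d=3$, and they conjectured that $k$ is a $d$th power whenever $d\ge 3$. Kyn\v{c}l and Pat\'akov\'a shortened the proof for $d=3$ and obtained the following result for $d=4$.

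\begin{theorem}[\cite{KP}]\label{thm_four}
If there is a four-dimensional $k$-reptile simplex, then $k=m^2$ for some positive integer $m$.
\end{theorem}

Their proof, the only one we are aware of, goes through the possible Coxeter diagrams of the simplex and the possible tilings of spherical triangles, partly with the help of a computer. We obtain Theorem~\ref{thm_four} as the case $d=4$ of the following statement.

\begin{theorem}\label{thm_main}
Let $d\ge 3$. If there is a $d$-dimensional $k$-reptile simplex, then $k=m^p$ for some positive integer $m$ and some prime $p$ dividing $d$.
\end{theorem}

This confirms the conjecture of Matou\v{s}ek and Safernov\'a for every odd prime $d$. For $d=4$ the conjecture is false, as an example of Felikson and Tumarkin~\cite{FT} shows; we recall the example in Section~\ref{sec_remarks}.

\paragraph{New ingredients.}
We work with the volumes of the facets and the solid angles at the vertices, whereas~\cite{MS,KP} work with the lengths of the edges and the angles along them. Suppose that $k$ violates Theorem~\ref{thm_main}. Algebraic conjugation of the facet volumes then labels at least $d$ of the $d+1$ facets by $d$th roots of unity. The labels force all solid angles of the simplex to be integer multiples of a single one. Consequently, all dihedral angles are rational multiples of $\pi$, and this in turn forces the labels to be real, which is absurd for $d\ge3$.

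Several ideas are borrowed. Indivisible angles, the linear equations expressing that a face is tiled by faces of the tiles, and the use of the singular matrix of cosines of dihedral angles all come from~\cite{MS,KP}. Lemma~\ref{lem_vertex} is a relative of the lemma on tilings of spherical lunes in~\cite{KP}. Field isomorphisms were applied to tilings by Laczkovich~\cite{L}, and the proof of Lemma~\ref{lem_labels} is the usual maximum-modulus argument of Perron--Frobenius theory. No result about reptiles is assumed.

\section{Basic notions and facts about simplices}

\subsection{Facets and cones}

Denote the vertices of $S$ by $v_0,\dots,v_d$. Let $F_i$ be the facet opposite to $v_i$, let $f_i>0$ be its $(d-1)$-dimensional volume, and let $n_i$ be its outer unit normal. For $i\ne j$ we have $\langle n_i,n_j\rangle=-\cos\beta_{ij}$, where $\beta_{ij}$ is the \emph{dihedral angle} between $F_i$ and $F_j$. Any $d$ of the normals are linearly independent, and the divergence theorem gives
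\begin{equation}\label{eq_normals}
 f_0n_0+\dots+f_dn_d=0 .
\end{equation}
Hence the Gram matrix $G=(\langle n_i,n_j\rangle)_{i,j=0}^d$ has rank $d$, and its kernel is spanned by $(f_0,\dots,f_d)$.

The \emph{facets at $v_a$} are the $d$ facets $F_i$ with $i\neq a$. The corresponding halfspaces containing $S$ intersect in the \emph{cone} $C_a$. The dihedral angles between the facets at $v_a$ determine their normals up to an orthogonal transformation, so they determine $C_a$ up to congruence. The next observation is a special case of the well-known law of sines for simplices.

\begin{observation}\label{obs_sines}
If the cones $C_a$ and $C_b$ are congruent, then $f_a=f_b$.
\end{observation}

\begin{proof}
The positive number $D_a=|\det(n_i\colon i\ne a)|$ depends only on the congruence class of $C_a$. Cramer's rule applied to~\eqref{eq_normals} gives $f_bD_a=f_aD_b$.
\end{proof}

\subsection{Solid angles}

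For $x\in S$, the \emph{solid angle} $\omega(x,S)$ is the fraction of the volume of a sufficiently small ball centered at $x$ that lies in $S$. It is positive, it is invariant under similarities, and it depends only on which facets contain $x$. Thus
\[
 \Omega=\{\omega(x,S)\colon x\in S\}
\]
is a finite set. It contains $1$, attained in the interior of $S$, and all the numbers $\beta_{ij}/(2\pi)$, attained in the relative interiors of the faces $F_i\cap F_j$. For every tiling of $S$ by simplices similar to $S$ and every $x\in S$ we have
\begin{equation}\label{eq_additive}
 \omega(x,S)=\sum_{\text{tiles } T\ni x}\omega(x,T),
\end{equation}
and all the summands belong to $\Omega$.

An element of $\Omega$ is an \emph{indivisible angle} if it is not a sum of two or more elements of $\Omega$, with repetitions allowed. By induction on size, every element of $\Omega$ is a sum of one or more indivisible angles. By~\eqref{eq_additive}, a point at which $S$ has an indivisible angle lies in exactly one tile.

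\begin{lemma}\label{lem_vertex}
If $S$ is a $k$-reptile with $k\ge2$, then every indivisible angle is the solid angle of $S$ at some vertex.
\end{lemma}

\begin{proof}
Let $\omega(x,S)$ be indivisible. By subdividing the tiles repeatedly, we can tile $S$ by arbitrarily small similar copies of $S$. Take a tiling so fine that the tile $T$ containing $x$ is disjoint from all facets of $S$ that avoid $x$. Write $x$ as a convex combination, with positive coefficients, of some vertices of $T$, and let $y$ be one of these vertices. Every facet of $S$ containing $x$ contains $y$, and by the choice of $T$ no other facet does. Hence $\omega(y,S)=\omega(x,S)$. This angle is indivisible, so $T$ is the only tile containing $y$, and $\omega(x,S)=\omega(y,T)$ by~\eqref{eq_additive}. The lemma follows since $T$ is similar to $S$.
\end{proof}

\section{The proof of Theorem~\ref{thm_main}}

Let $d\ge3$, and suppose that $S$ is a $d$-dimensional $k$-reptile simplex although $k$ is not a $p$th power for any prime $p$ dividing $d$. In particular, $k\ge 2$. Fix a tiling of $S$ by $k$ congruent similar copies, and for each tile $T$ fix a similarity $\varphi_T$ that maps $S$ onto $T$. Comparing volumes, we see that each $\varphi_T$ has ratio $\rho=k^{-1/d}$.

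The polynomial $x^d-1/k$ is irreducible over $\Q$. Indeed, the constant term of a monic rational factor of degree $e$, $0<e<d$, would have absolute value $k^{-e/d}$. This number is rational only if all exponents in the prime factorization of $k$ are multiples of $d/\gcd(d,e)>1$, contrary to our assumption.

Let $\zeta=\exp(2\pi\mathrm{i}/d)$, and let $U=\{1,\zeta,\dots,\zeta^{d-1}\}$. Both $\rho$ and $\zeta\rho$ are roots of the irreducible polynomial above. Since every embedding of a number field $K\subset\C$ into $\C$ extends to a field automorphism of $\C$, we can fix an automorphism $\sigma$ of $\C$ with
\[
 \sigma(\rho)=\zeta\rho .
\]

\subsection{Labels of the facets}

The \emph{label} of the facet $F_i$ is the complex number
\[
 z_i=c\cdot\frac{\sigma(f_i)}{f_i},
\]
where the constant $c\in\C\setminus\{0\}$ is chosen so that all labels have absolute value at most $1$ and some label equals $1$. Note that facets of equal volume have equal labels. Let $m_{ij}$ be the number of tiles $T$ with $\varphi_T(F_j)\subseteq F_i$.

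\begin{lemma}\label{lem_labels}
If $z_i\in U$ and $m_{ij}>0$, then $z_j=\zeta z_i$. Moreover, every element of $U$ is the label of some facet.
\end{lemma}

\begin{proof}
The facet $F_i$ is tiled by those facets of the tiles that it contains, so $f_i=\rho^{d-1}\sum_j m_{ij}f_j$. Since $k\rho^d=1$, we can write this as
\[
 k\rho f_i=\sum_j m_{ij}f_j .
\]
Applying $\sigma$ and multiplying by $c$ gives $\zeta z_i\cdot k\rho f_i=\sum_j m_{ij}f_jz_j$. Thus $\zeta z_i$ is a convex combination of the labels, in which $z_j$ has weight $m_{ij}f_j/(k\rho f_i)$. All labels lie in the closed unit disk. If $z_i\in U$, then $\zeta z_i$ is an extreme point of this disk, so every label with positive weight equals $\zeta z_i$. In particular, $\zeta z_i$ is a label, and the second claim follows since $1$ is a label.
\end{proof}

\begin{lemma}\label{lem_corner}
Suppose that the solid angle of $S$ at $v_a$ is indivisible.
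\begin{enumerate}
\item[\rm(a)] The labels of the $d$ facets at $v_a$ are the $d$ elements of $U$, each occurring once.
\item[\rm(b)] If no other vertex has the same solid angle as $v_a$, then the dihedral angle between two facets at $v_a$ depends only on the ratio of their labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Only one tile $T$ contains $v_a$, so $T$ coincides with $S$ in a neighborhood of $v_a$. Hence $v_a=\varphi_T(v_{a'})$ for some index $a'$, and $\varphi_T$ maps the cone $C_{a'}$ onto $C_a$. It matches the facets of the two cones, which gives a bijection $\tau$ from $\{0,\dots,d\}\setminus\{a\}$ to $\{0,\dots,d\}\setminus\{a'\}$ such that $\varphi_T(F_{\tau(i)})\subseteq F_i$. This bijection preserves dihedral angles, and by Lemma~\ref{lem_labels},
\begin{equation}\label{eq_shift}
 z_{\tau(i)}=\zeta z_i\qquad\text{whenever } i\ne a \text{ and } z_i\in U .
\end{equation}

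(a) The cones $C_a$ and $C_{a'}$ are similar, hence congruent. By Observation~\ref{obs_sines} we have $f_a=f_{a'}$, and so $z_a=z_{a'}$. Therefore $\{z_i\colon i\ne a\}$ and $\{z_i\colon i\ne a'\}$ are the same set $A$. Since $A$ misses at most one label, Lemma~\ref{lem_labels} shows that $A\cap U$ is nonempty. By~\eqref{eq_shift}, $A\cap U$ is closed under multiplication by $\zeta$, so $A\supseteq U$. As there are only $d$ facets at $v_a$, the claim follows.

(b) The solid angles at $v_a$ and $v_{a'}$ are equal, so now $a'=a$. Thus $\tau$ permutes the facets at $v_a$, preserves their dihedral angles, and multiplies each of their labels by $\zeta$. By~(a), two ordered pairs of these facets with the same ratio of labels are mapped to each other by powers of $\tau$.
\end{proof}

\subsection{Two indivisible angles}

Suppose that $S$ has two different indivisible angles. By Lemma~\ref{lem_vertex}, they occur at some vertices $v_a$ and $v_b$. These vertices have $d-1$ facets in common, namely all except $F_a$ and $F_b$. By Lemma~\ref{lem_corner}(a), the labels of the common facets are all the elements of $U$ but one, and both $z_a$ and $z_b$ equal the missing element.

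Every other vertex lies in both $F_a$ and $F_b$, which have the same label. So its solid angle is not indivisible, again by Lemma~\ref{lem_corner}(a). Hence Lemma~\ref{lem_corner}(b) applies to both $v_a$ and $v_b$.

Let $u\in U\setminus\{1\}$. Only two of the $d\ge3$ ordered pairs $(z,uz)$, $z\in U$, involve the missing element, so the ratio $u$ is realized by two common facets. The dihedral angle that corresponds to the ratio $u$ is therefore the same at $v_a$ and at $v_b$. Thus, if we match the facets at $v_a$ with the facets at $v_b$ according to their labels, all dihedral angles agree. Then $C_a$ and $C_b$ are congruent, which is a contradiction since their solid angles differ.

\subsection{One indivisible angle}

We now know that there is just one indivisible angle, so all elements of $\Omega$ are its integer multiples. This applies to $1$ and to the numbers $\beta_{ij}/(2\pi)$, so every $\beta_{ij}$ is a rational multiple of $\pi$. Hence every entry of the Gram matrix $G$ has the form $(\xi+\xi^{-1})/2$ for a root of unity $\xi$.

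Since $\sigma$ maps roots of unity to roots of unity, the matrix $\sigma(G)$, obtained by applying $\sigma$ to all entries, is real. It has rank $d$, so its kernel is spanned by a real vector. The kernel contains $(\sigma(f_0),\dots,\sigma(f_d))$, so all the ratios $\sigma(f_j)/\sigma(f_i)$ are real, and so are all the ratios $z_j/z_i$. But $1$ and $\zeta$ are both labels by Lemma~\ref{lem_labels}, and $\zeta$ is not real because $d\ge3$. This contradiction proves Theorem~\ref{thm_main}, and with it Theorem~\ref{thm_four}. \qed

\section{A few remarks about composite dimensions}\label{sec_remarks}

Kyn\v{c}l and Pat\'akov\'a~\cite{KP} asked whether a four-dimensional simplex can be an $m^2$-reptile when $m$ is not a square. A positive answer is implicit in the classification of reflection subgroups by Felikson and Tumarkin~\cite[Section~4.1]{FT}. For the reader's convenience we verify their example directly.

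\begin{proposition}[\cite{FT}]\label{prop_F4}
There is a four-dimensional simplex that is a $4m^4$-reptile for every positive integer $m$.
\end{proposition}

\begin{proof}
The root system of type $F_4$ consists of the $24$ long roots $\pm e_i\pm e_j$, $i<j$, and the $24$ short roots $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The hyperplanes $\langle r,x\rangle=t$, where $r$ is a root and $t\in\Z$, cut $\R^4$ into congruent simplices, called alcoves~\cite[Chapter~4]{H}. The linear map
\[
 L(x_1,x_2,x_3,x_4)=(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4)
\]
is a similarity with ratio $\sqrt2$, and $L^2$ is twice the identity. It maps the short roots bijectively onto the long roots, and hence the long roots to doubled short roots. The image of the hyperplane $\langle r,x\rangle=t$ under $mL$ is $\langle Lr,x\rangle=2mt$, which in both cases belongs to the arrangement. So the image of an alcove under $mL$ is a union of alcoves, and by volume their number is $(m\sqrt2)^4=4m^4$.
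\end{proof}

Thus the squares in Theorem~\ref{thm_four} cannot be replaced by fourth powers. Our proof needs $\rho$ to have algebraic degree $d$, so that the roots of unity occupy all facets but at most one. We do not know what happens for smaller degree, as the following question reflects.

\begin{problem}
Let $d\ge4$ be composite. Is there a $d$-dimensional $k$-reptile simplex with $k$ not a $d$th power, apart from the case $d=4$, $k=4m^4$?
\end{problem}

\end{document}
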